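# Exact Surface Contribution to Raman Scattering from Multilayer Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Raman intensity of a semi-infinite superconducting superlattice is obtained in closed form, surface included, for any number of layers per unit cell. For mirror-symmetric cells the solution also allows pair tunneling between cells. The known cancellation of Van Hove singularities by the surface is shown to obey a parity rule. One class of band edges is canceled, while the other is only rounded by the dielectric boundary. The out-of-phase phase mode of a bilayer belongs to the second class. Wu and Griffin expected this mode to be unaffected by the surface and by the momentum transfer $q_\parallel$. In the exact solution of their model its pole cancels for $q_\parallel>0$, leaving a one-sided inverse-square-root edge and a surface mode below $2\Delta$. The weight near the mode is found explicitly and falls as $1/q_\parallel$. For their parameters, no more than about a tenth of it remains at $q_\parallel=0.1\Delta/v_F$.

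## I. INTRODUCTION

Wu and Griffin [1] calculated the Raman spectrum of a semi-infinite superconducting superlattice with one layer per cell, using the solution of Jain and Allen [2] for the layered electron gas. They found that the surface term removes the Van Hove singularities of the bulk plasmon band, and that surface plasmons [3] occur only above $2\Delta$. For two layers per cell they used a bulk formula, in which the out-of-phase phase mode [4] is an isolated pole. They argued, without calculating the bilayer surface term, that this pole persists at large $q_\parallel$.

Much is now known about bilayer modes in an infinite crystal. Hwang and Das Sarma [5] studied their dispersion and oscillator strength. Van der Marel and Tsvetkov [6] identified the transverse partner of the longitudinal $c$-axis plasmon. The full bulk density response has been given by Sellati and Benfatto [7] and by Yamase [8].

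In the presence of a surface, there are calculations of light scattering from normal superlattices with subbands or two components [9], and of the surface modes of a normal superlattice with a two-layer basis [10]. Surface Josephson waves [11] and the electron energy loss from a single-layer stack [12] have also been treated. I have not found a calculation of the Raman line shape of the out-of-phase mode that retains both the surface and the full Coulomb coupling between cells.

This paper gives three results.

1. The intensity is found exactly for an arbitrary basis, Eq. (13). For mirror-symmetric cells, Eq. (18) includes intercell pair tunneling.
2. The band edges that the surface cancels are distinguished from those that it does not (Sec. IV).
3. The expectation of Ref. [1] for the out-of-phase mode is shown to fail. The correct line shape and weight are given in Eqs. (23)–(27).

As in Ref. [1], the Coulomb interaction is unretarded and is treated in the random-phase approximation, and all cells are identical. "Exact" refers to this model.

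The layers lie at $z_a=lc+z_i$, with $l=0,1,\dots$ and $0=z_1<\dots<z_N<c$. Light with normal wave number $k_\perp$ and penetration depth $\delta$ couples to layer $a$ with amplitude $e^{-\kappa z_a}$, where $\kappa=1/\delta+2ik_\perp$. Up to a constant, the intensity is

$$
I=-\mathrm{Im}\,R,\qquad R=\sum_{ab}e^{-\kappa^*z_a}\chi_{ab}\,e^{-\kappa z_b},\qquad \chi=\Pi(1-V\Pi)^{-1}. \tag{1}
$$

Here $\Pi$ is the symmetric matrix of irreducible density responses. I write $q=q_\parallel>0$ and absorb a factor $4\pi e^2/\epsilon$ into all response functions. Then

$$
V_{ab}=\frac{1}{2q}\left[e^{-q|z_a-z_b|}+\alpha e^{-q(z_a+z_b)}\right],\qquad \alpha=\frac{1-\eta}{1+\eta}, \tag{2}
$$

where $\eta=\epsilon_0/\epsilon$ is the ratio of the outer and inner dielectric constants.

Throughout, $w_i=e^{-\kappa z_i}$, $p=e^{-\kappa c}$ and $\tau=\tanh(\kappa c/2)=\tau_1+i\tau_2$. Thus $\tau_1>0$ and $1-|p|^2=4\tau_1/|1+\tau|^2$. A tilde denotes the replacement $\kappa\to\kappa^*$ at fixed frequency.

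## II. IN-PHASE AND OUT-OF-PHASE MODES OF A UNIT CELL

The long range of $V$ is removed by working with $K=V^{-1}$. Between layers the potential obeys $\partial_z^2\phi=q^2\phi$. Evaluating the electrostatic energy spacer by spacer, with $d_a=z_{a+1}-z_a$, gives

$$
\phi^TK\phi=\eta q\,\phi(0)^2+\sum_a\left[\frac{q(\phi_{a+1}-\phi_a)^2}{\sinh qd_a}+q\tanh\frac{qd_a}{2}\,(\phi_a^2+\phi_{a+1}^2)\right]. \tag{3}
$$

Let $h=c-z_N$ be the width of the spacer between cells. Let the $N\times N$ matrix $K_c$ collect the spacers inside a cell, together with the term $q\tanh(qh/2)(\phi_1^2+\phi_N^2)$. What remains of Eq. (3) is a link of strength $t_0$ between adjacent cells and a term $\beta\phi(0)^2$, where

$$
t_0=\frac{q}{\sinh qh},\qquad \beta=q\left(\eta-\tanh\frac{qh}{2}\right). \tag{4}
$$

Without intercell tunneling, $\Pi$ consists of identical blocks $\Pi_c$. Since $\chi=\Pi+\Pi(K-\Pi)^{-1}\Pi$, Eq. (1) becomes

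$$
R=\frac{R_0}{1-|p|^2}+\sum_{l\ge0}p^{*l}\tilde f^Tx_l,\qquad (Mx)_l=p^lf. \tag{5}
$$

The symmetric matrix $M$ is defined by

$$
x^TMx=\sum_{l\ge0}\left[x_l^TAx_l+(P_Lx_{l+1}-P_Rx_l)^Tt\,(P_Lx_{l+1}-P_Rx_l)\right]+(P_Lx_0)^T\hat\beta\,P_Lx_0 . \tag{6}
$$

Here $x_l$ lists the induced potentials in cell $l$, and $P_L$, $P_R$ select its first and last layer. The coefficients are $A=K_c-\Pi_c$, $f=\Pi_cw$, $R_0=w^\dagger\Pi_cw$, $t=t_0$ and $\hat\beta=\beta$. No pairing symmetry has been assumed. An anisotropic Raman vertex $\gamma$ only changes the source terms, to $f=\Pi_{1\gamma}w$ and $R_0=w^\dagger\Pi_{\gamma\gamma}w$.

To include intercell pair tunneling, one keeps a rescaled phase $\theta_a$ on each layer and uses the standard Gaussian action (see, e.g., Ref. [7])

$$
\phi^TK\phi+\sum_aC\,(\phi_a+e^{-\kappa z_a}-\theta_a)^2-\theta^TS\theta/\bar\omega^2 ,\qquad \bar\omega=\omega/2\Delta. \tag{7}
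$$

Here $C$ is the compressibility. The form $\theta^TS\theta$ contains the in-plane stiffness and the Josephson terms $j_a(\theta_{a+1}-\theta_a)^2$. Eliminating $\theta$ gives $\Pi=CS(C\bar\omega^2-S)^{-1}$.

If $\theta$ is kept, Eqs. (5) and (6) hold with $x=(\phi,\theta)$, $f=(-Cw,Cw)$ and $R_0=-Cw^\dagger w$. The link and surface terms are now $2\times2$ matrices, $t=\mathrm{diag}(t_0,-j/\bar\omega^2)$ and $\hat\beta=\mathrm{diag}(\beta,0)$, where $j$ is the intercell coupling. The cell matrix $A$ does not contain $j$.

The system is assumed to be passive. This means that for $\mathrm{Re}\,\omega>0$ and $\mathrm{Im}\,\omega>0$, the imaginary parts of $\omega A$, $\omega t$ and $\omega M$ are bounded below by positive constants. These matrices are then invertible, so Eq. (5) has a unique square-summable solution. Moreover, $A^{-1}/\omega$ and $t^{-1}/\omega$ have negative-definite imaginary parts. Real frequencies are reached as a limit.

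The cell will enter only through $G=A^{-1}$, in the combinations

$$
G_{\mu\mu'}=P_\mu GP_{\mu'}^T,\qquad F_\mu=P_\mu Gf,\qquad R_c=R_0+\tilde f^TGf\qquad(\mu,\mu'=L,R). \tag{8}
$$

A mirror-symmetric cell has $G_{LL}=G_{RR}$ and $G_{LR}=G_{RL}$. Its in-phase and out-of-phase responses are

$$
L_\pm=G_{LL}\pm G_{LR}+\tfrac12t^{-1},\qquad F_\pm=\tfrac12(F_L\pm F_R). \tag{9}
$$

For a bilayer of spacing $d$ with $j=0$, the matrix $\Pi_c$ has eigenvalues $E_\pm$ on the vectors $(1,\pm1)$. Below $2\Delta$, the functions used in Ref. [1] can be written

$$
E_\pm=\frac{CS_\pm}{C\bar\omega^2-S_\pm},\quad C=\frac{N_F\arcsin\bar\omega}{2\bar\omega\sqrt{1-\bar\omega^2}},\quad S_+=\frac{C\bar q^2}{2},\quad S_-=S_++N_F\rho . \tag{10}
$$

Here $\bar q=qv_F/2\Delta$, $N_F$ is the density of states, and $\rho$ (called $-R_-$ there) measures the pair tunneling within the bilayer. Equation (10) is needed only for the scaling $E_+\propto q^2$ and for the numerical example.

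For any $E_\pm$, Eqs. (8) and (9) give

$$
L_\pm=\frac1{A_\pm}+\frac1{2t_0},\qquad F_\pm=\frac{w_\pm E_\pm}{A_\pm},\qquad R_c=\sum_\pm\frac{2|w_\pm|^2\mu_\pm E_\pm}{A_\pm}. \tag{11}
$$

In these expressions $A_\pm=\mu_\pm-E_\pm$ and $w_\pm=(1\pm e^{-\kappa d})/2$, and the eigenvalues of $K_c$ are

$$
\mu_+=q\left(\tanh\tfrac{qd}2+\tanh\tfrac{qh}2\right)\simeq\tfrac12q^2c,\qquad \mu_-=q\left(\coth\tfrac{qd}2+\tanh\tfrac{qh}2\right)\simeq 2/d .
$$

The out-of-phase term in Eq. (3) of Ref. [1] is the "$-$" part of $R_c/(1-|p|^2)$, apart from a relative change of order $qd$ in $\mu_-$. It has a pole at the zero $\omega_0$ of $A_-$, with weight

$$
\mathcal W_0=\frac{\pi|1+\tau|^2|w_-|^2\mu_-^2}{2\tau_1A_-'(\omega_0)} . \tag{12}
$$

The prime denotes a frequency derivative. Through $\tau_1$, this weight contains the bulk enhancement factor $\delta/2c$.

## III. SURFACE CONTRIBUTION FOR AN ARBITRARY BASIS

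The complete response, bulk and surface together, is

$$
R=\frac{R_c-\tilde U^T\Theta^{-1}U}{1-|p|^2}-\tilde W^T(1+\hat\beta\Sigma)^{-1}\hat\beta\,W , \tag{13}
$$

where

$$
U=(1-pX^T)^{-1}(pF_L-F_R),\qquad W=F_L+X^TU,\qquad \Sigma=G_{LL}-G_{LR}X . \tag{14}
$$

The matrix $\Theta$ is symmetric and invertible, and the eigenvalues of $X$ lie inside the unit circle. They satisfy

$$
\Theta X=G_{RL},\qquad \Theta+X^T\Theta X=H\equiv t^{-1}+G_{LL}+G_{RR}, \tag{15}
$$

and are given explicitly below. Factorizations of this kind are standard for surface Green functions [13].

To derive Eq. (13), introduce the flux through each link, $y_l=t(P_Lx_{l+1}-P_Rx_l)$, and set $y_{-1}=\hat\beta P_Lx_0$. The linear system in Eq. (5) gives

$$
x_l=G\left(p^lf-P_L^Ty_{l-1}+P_R^Ty_l\right). \tag{16}
$$

Inserting this into the definition of $y_l$ yields

$$
Hy_l-G_{LR}y_{l+1}-G_{RL}y_{l-1}=p^l(pF_L-F_R),\qquad l\ge0 .
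$$

By Eq. (15), the left side equals $v_l-X^Tv_{l+1}$, with $v_l=\Theta(y_l-Xy_{l-1})$. The decaying solution is $v_l=p^lU$. Hence $y_l=Xy_{l-1}+p^l\Theta^{-1}U$, and

$$
\sum_{l\ge0}p^{*l}y_l=(1-p^*X)^{-1}\left[\frac{\Theta^{-1}U}{1-|p|^2}+Xy_{-1}\right].
$$

Substituting Eq. (16) into Eq. (5) now gives

$$
\begin{aligned}
R&=\frac{R_c}{1-|p|^2}-\tilde F_L^Ty_{-1}-(p^*\tilde F_L-\tilde F_R)^T\sum_{l\ge0}p^{*l}y_l\\
&=\frac{R_c-\tilde U^T\Theta^{-1}U}{1-|p|^2}-\tilde W^Ty_{-1}.
\end{aligned}
$$

At $l=0$, Eq. (16) gives $P_Lx_0=W-\Sigma y_{-1}$, so $(1+\hat\beta\Sigma)y_{-1}=\hat\beta W$. The matrix on the left is invertible, since otherwise $M$ would have a decaying null vector. This proves Eq. (13), and it remains to solve Eq. (15).

*Any basis, without intercell tunneling.* All quantities in Eq. (15) are numbers, and

$$
X=\frac1u,\qquad \Theta=uG_{LR},\qquad u=b+\sqrt{b^2-1},\qquad b=\frac{H}{2G_{LR}}, \tag{17}
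$$

with the root chosen so that $|u|>1$. To see that such a root exists, take real $\vartheta$ and $e=e^{i\vartheta}P_L^T-P_R^T$. Then $H-2G_{LR}\cos\vartheta=t^{-1}+e^\dagger Ge$, which cannot vanish by passivity. Hence $b\notin[-1,1]$. If $G_{LR}=0$, one takes $X=0$ and $\Theta=H$. The case $N=1$ is the problem solved in Refs. [1,2].

*Mirror-symmetric basis, with or without intercell tunneling.* Passivity makes $L_-+sL_+$ invertible for all $s\ge0$. Therefore $L_+^{-1}L_-$ has no eigenvalue on $(-\infty,0]$. Define

$$
\nu=(L_+^{-1}L_-)^{1/2},\qquad \Lambda=L_+\nu ,
$$

using the root whose eigenvalues have positive real part. This is a matrix form of Bartlett's bisection of a symmetric network [14].

The matrices $L_\pm$ are symmetric and $\nu$ is a polynomial in $L_+^{-1}L_-$, so $\nu^TL_+=L_+\nu$. Also $H=L_+(1+\nu^2)$ and $G_{RL}=L_+(1-\nu^2)/2$. Equation (15) is therefore solved by

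$$
X=(1-\nu)(1+\nu)^{-1},\qquad \Theta=\tfrac12L_+(1+\nu)^2 .
$$

With $Y=F_--\tau F_+$ and $p=(1-\tau)/(1+\tau)$, Eq. (14) gives $U=(1+\nu^T)(\nu^T+\tau)^{-1}Y$. Equation (13) becomes

$$
R=\frac{|1+\tau|^2}{4\tau_1}\Big[R_c-2\tilde Y^T\big(L_-+2\tau_1\Lambda+|\tau|^2L_+\big)^{-1}Y\Big]-\tilde W^T(1+\hat\beta\Sigma)^{-1}\hat\beta\,W, \tag{18}
$$

with

$$
W=(1+\tau)(\nu^T+\tau)^{-1}(F_-+\nu^TF_+),\qquad \Sigma=\Lambda-\tfrac12t^{-1}. \tag{19}
$$

The matrix inverted inside the square bracket equals $L_+(\nu+\tau)(\nu+\tau^*)$.

## IV. VAN HOVE SINGULARITIES AND SURFACE PLASMONS

In this section $j=0$, and $\omega$ is a real frequency at which the cell has no damping.

Consider first any basis, and a band edge $b=\pm1$ at which $G$ is finite and $G_{LR}\ne0$. Since $|p|<1$, Eq. (13) is analytic in $X$ near $\pm1$ unless $1+\beta\Sigma=0$ there. The factor $(b^2-1)^{-1/2}$ of the bulk formula is absent. This extends the cancellation found in Refs. [1,2] to any $N$.

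For a mirror-symmetric cell, however,

$$
b=\frac{L_++L_-}{L_+-L_-}.
$$

Band edges then occur at the poles of $L_\pm$ as well as at their zeros. At the poles $G$ is infinite, and the argument above does not apply.

The bands are the regions where $L_+L_-<0$. In them the exact intensity is

$$
I=\frac{|1+\tau|^2\,\lambda\,|\ell Y+Y_s|^2}{|L_--\tau^2L_+|^2\,(\ell^2+\lambda^2)}, \tag{20}
$$

where

$$
\lambda=\sqrt{-L_+L_-},\qquad \ell=\frac1\beta-\frac1{2t_0},\qquad Y_s=\tau L_+F_--L_-F_+ .
$$

To obtain Eq. (20), note that $\Sigma$ is the surface element of $M^{-1}$ at $\beta=0$. Passivity gives $\mathrm{Im}\,\Sigma\le0$, so $\Lambda=-i\lambda$. Put $B=|1+\tau|^2/|L_--\tau^2L_+|^2$. Because

$$
(L_-+|\tau|^2L_+)^2+4\tau_1^2\lambda^2=|L_--\tau^2L_+|^2,
$$

the first term of Eq. (18) contributes $B|Y|^2\lambda$ to $I$.

Next, Eq. (19) can be written $W=(1+\tau)(\Lambda Y-Y_s)/(L_--\tau^2L_+)$. The second term therefore contributes

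$$
B\,\mathrm{Im}\,\frac{(\Lambda Y-Y_s)(\Lambda Y^*-Y_s^*)}{\ell+\Lambda}=-B|Y|^2\lambda+\frac{B\lambda\,|\ell Y+Y_s|^2}{\ell^2+\lambda^2},
$$

as one sees by dividing the real quadratic in the numerator by $\ell+\Lambda$. The sum of the two contributions is Eq. (20).

Now take a simple zero or pole of one of $L_\pm$, with the other finite and nonzero, and let $\ell\neq0$. Equation (20) gives the following parity rule.

1. At a zero, the Bloch wave is odd about the middle of the intercell spacer. Here $I=O(\lambda)$ vanishes, and the Van Hove singularity is canceled.
2. At a pole, the Bloch wave is built from a null vector of $A$. No flux crosses the links, and the wave is even about the same plane. If the light couples to this vector, the corresponding $F_\pm$ has the same pole. For $\beta=0$ one then has $I\propto\lambda$, which diverges as an inverse square root. For $\beta\ne0$ the divergence is rounded only where $\lambda\gtrsim|\ell|$.

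Since $\ell\simeq1/\eta q$ at small $q$, the rounded region can be extremely narrow.

For one layer per cell, $L_-$ is constant. The only pole of $L_+$ is the $q_z=0$ plasmon, which physically lies far above $2\Delta$. This is why the second case did not arise in Ref. [1].

In a gap, $\nu$ is real and positive. Where $G$ is finite, the only denominator of Eq. (18) that can vanish is $\ell+\Lambda$. The surface plasmons and their weights are therefore given by

$$
\ell+\Lambda(\omega_s)=0,\qquad \mathcal W_s=\frac{\pi|W|^2}{|\Lambda'(\omega_s)|}. \tag{21}
$$

## V. LINE SHAPE OF THE OUT-OF-PHASE MODE

Return to the bilayer, at first with $j=0$. Let $E_\pm$ be real and decreasing in the range of interest, with

$$
qc\le1,\qquad 2\mu_+\le E_+\le t_0 . \tag{22}
$$

The bounds on $E_+$ place this range below the in-plane plasma frequency and above the zone-boundary in-phase plasmon. They imply $L_+<0$, $|F_+|\le2$ and $|L_+'/L_+|\le4|E_+'/E_+|$.

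Near $\omega_0$, Eq. (11) gives $L_-=1/A_-+O(1)$ and $Y=w_-\mu_-/A_-+O(1)$. Also $|\Lambda|$ grows as $|A_-|^{-1/2}$, and $W=O(|A_-|^{-1/2})$. The two terms in the square bracket of Eq. (18) thus have the leading parts

$$
\frac{2|w_-|^2\mu_-^2}{A_-}\qquad\text{and}\qquad-\frac{2|w_-|^2\mu_-^2}{A_-}.
$$

Everything else is $O(|A_-|^{-1/2})$. *The out-of-phase pole cancels exactly, whatever the outer dielectric constant.*

Above $\omega_0$ one has $L_->0$, so $\omega_0$ is the lower edge of a band. It is an edge of the second kind in Sec. IV.

Below $\omega_0$ there is a gap, which extends down to the frequency $\omega_T$ at which $A_-=-2t_0$. This is the transverse plasmon of Ref. [6]. Across the gap, $\Lambda=-\sqrt{L_+L_-}$ decreases from $0$ to $-\infty$. By Eq. (21), the gap contains exactly one surface mode if $\ell$ is positive and finite, that is, if

$$
\tanh(qh/2)<\epsilon_0/\epsilon<\coth(qh/2).
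$$

Otherwise it contains none. The condition holds for a vacuum interface at Raman wave numbers. A bilayer stack with $\omega_0<2\Delta$ thus has a surface mode below the pair-breaking threshold.

To find the line shape, introduce

$$
s=\sqrt{-L_+/L_-}=\cot(q_zc/2),\qquad s_0=|L_+(\omega_0)|/\ell ,
$$

where $b=\cos q_zc$. Consider a window $|\omega-\omega_0|<\Gamma$. Let $1/\Omega$ be a bound on $|E_+'/E_+|$, $|A_-''/A_-'|$ and $cA_-'$ in this window. Take $|\kappa|c\le1$ and $k_\perp\delta\ge1$, at fixed $d/c$. Then the continuum above $\omega_0$ is

$$
I\,d\omega=\mathcal W_0\,\frac{4\tau_1}{\pi}\,\frac{|1-\tau s_0|^2\,s^2\,ds}{(s^2+s_0^2)\,|1+\tau^2s^2|^2}. \tag{23}
$$

The surface mode, when it exists and lies in the window, has

$$
\omega_0-\omega_s=\frac{|L_+|}{\ell^2A_-'},\qquad \mathcal W_s=\mathcal W_0\,\frac{4\tau_1s_0}{|1+\tau s_0|^2}. \tag{24}
$$

The relative errors in Eqs. (23) and (24) are $O(\Gamma/\Omega)+O(1/|\kappa\ell|)$ when these two parameters are small. They are uniform in $q$ subject to Eq. (22).

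For the proof, rewrite Eq. (20) without approximation as

$$
I=\frac{|1+\tau|^2\,sL_-}{|1+\tau^2s^2|^2}\,\frac{s^2}{s^2+L_+^2/\ell^2}\,\left|\Big(1+\frac{\tau L_+}{\ell}\Big)\frac{F_-}{L_-}-\Big(\frac{\tau}{L_-}+\frac1\ell\Big)F_+\right|^2 .
$$

In the window, $cA_-=O(\Gamma/\Omega)$. To this relative accuracy $L_+$ is constant, $F_-/L_-=w_-\mu_-$, and $sL_-\,d\omega=2\,ds/A_-'$.

Both $|w_-|\mu_-$ and $|\tau|/c$ are of order $|\kappa|$. Furthermore,

$$
|1-\tau s_0|\ge\frac{|\tau_2|}{|\tau|}\max(1,|\tau s_0|),
$$

and $|\tau_2|/|\tau|$ is bounded below. The two terms containing $F_+$ are therefore of relative order $\Gamma/\Omega$ and $1/|\kappa\ell|$. This gives Eq. (23).

At the surface mode, $\nu=\ell/|L_+|$ and $L_-=-\nu\ell$, which fixes $\omega_s$. Equation (19) becomes

$$
W=\frac{(1+\tau)L_-}{\nu+\tau}\left(\frac{F_-}{L_-}-\frac{F_+}{\ell}\right).
$$

To the same accuracy, $|\Lambda'|=\ell|L_-|A_-'/2$. Substitution into Eq. (21) gives Eq. (24).

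As a check, the right side of Eq. (23) can be integrated over all $s>0$ by residues. The result is

$$
\mathcal W_0\,\frac{|1-\tau s_0|^2}{\big|1+\tau|s_0|\big|^2}.
$$

Adding $\mathcal W_s$ when $s_0>0$ gives exactly $\mathcal W_0$, for either sign of $s_0$. The weight of the canceled pole is thus redistributed, mainly over values $s\sim1/|\tau|$.

The window, however, reaches only to $s_\Gamma\simeq(|L_+|A_-'\Gamma)^{1/2}$. When $|s_0|\ll\min(s_\Gamma,1/|\tau|)$, the fraction of $\mathcal W_0$ inside it is

$$
\Phi=\frac{4\tau_1}{\pi}\int_0^{s_\Gamma}\frac{ds}{|1+\tau^2s^2|^2}=\frac{2}{\pi\tau_2}\,\mathrm{Im}\big[\tau\arctan(\tau s_\Gamma)\big]. \tag{25}
$$

At small $q$ one has $|\tau|s_\Gamma\gg1$ and $\Phi\to1$, which recovers the line found in Ref. [1]. In the opposite limit, with $|\kappa|c\ll1$ and $\mu_+\ll E_+\ll t_0$,

$$
\Phi\simeq\frac{2c}{\pi\delta}\left(\frac{A_-'\Gamma}{E_+}\right)^{1/2}\propto\frac1q . \tag{26}
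$$

The factor $c/\delta$ removes the bulk enhancement contained in $\mathcal W_0$. Physically, the Coulomb field between cells mixes the two channels and carries the bulk mode with $q_z\simeq2k_\perp$ out of the window. What remains near $\omega_0$ is the uncanceled band edge.

In this regime the line shape is also simple away from $\omega_0$. Take $|\kappa|c\ll1$, $q\lesssim|\kappa|$, $|\kappa\ell|\gg1$ and $|s_0|\ll s\ll1/|\tau|$. Equation (11) then gives $Y\simeq\kappa(1/A_-+h/2)\simeq\kappa L_-$, and Eq. (20) reduces to

$$
I\simeq|\kappa|^2\sqrt{-L_+L_-}\simeq|\kappa|^2\left[\frac{h+d/D}{2E_+}\right]^{1/2},\qquad D=\frac{A_-}{\mu_-}. \tag{27}
$$

This describes a continuum proportional to $1/q$. It is interrupted between $\omega_T$ and $\omega_0$, and resumes with an inverse-square-root edge.

The parameters of Ref. [1] are $d=3$ Å, $c=12$ Å, $\delta=1/k_\perp=1000$ Å, $\eta=0.1$ and $\rho=0.24$. In the present units, $N_F=0.756$ Å$^{-1}$. At $q=0.1\Delta/v_F$, Eq. (10) gives

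$$
\bar\omega_T\simeq0.71,\qquad \bar\omega_0\simeq0.75,\qquad E_+\simeq1.4\times10^{-3}\ \text{Å}^{-1},\qquad dD/d\bar\omega\simeq7.7 .
$$

Both $E_\pm$ decrease in this range, and Eq. (22) is satisfied. With $\Gamma$ equal to the resolution $0.05\Delta$ used there, Eq. (26) gives $\Phi\simeq0.07$.

This window is not narrow compared with $\Omega$, so the estimate should be compared with Eq. (27). Across the window $D$ rises to $0.16$, and $D/(\bar\omega-\bar\omega_0)$ stays above $6.5$. Equation (27) therefore exceeds its leading edge form by at most a factor of about $1.3$. The surviving fraction lies between 7% and 10%.

With the conversion used in Ref. [1], $q=2.3\times10^{-4}$ Å$^{-1}$. The rounding of the edge and the splitting of the surface mode are then both of order $10^{-7}\times2\Delta$, far below any experimental resolution.

Finally, intercell pair tunneling does not restore the pole. Since $A$ is independent of $j$, it has the same odd null vector at $\omega_0$. With $\xi=\omega-\omega_0$, the rank-one pole of $G$ gives

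$$
L_-=\frac{aa^T}{\xi}+O(1),\qquad Y=\frac{am}{\xi}+O(1),\qquad R_c=\frac{2|m|^2}{\xi}+O(1).
$$

Here $a$ is the $(\phi,\theta)$ amplitude of the null vector on the first layer, with $a_\phi\ne0$, and $m$ is its coupling to the light.

Suppose that $L_+(\omega_0)$ is finite and invertible, and that $\sigma=a^TL_+^{-1}a\ne0$. This holds for all sufficiently small $j>0$, because $\sigma$ tends to its negative $j=0$ value $a_\phi^2/L_+$.

The matrix $\xi\nu^2$ is then analytic at $\xi=0$, with distinct eigenvalues $\sigma$ and $0$. Its spectral projectors $\mathcal P_1,\mathcal P_2$ are analytic, and $\mathcal P_2L_+^{-1}a=O(\xi)$. The eigenvalues of $\nu$ satisfy $\nu_1^2=\sigma/\xi+O(1)$ and $\nu_2=O(1)$, with $\mathrm{Re}\,\nu_2\ge0$. It follows that

$$
\tilde Y^T\mathcal P_2L_+^{-1}Y=(\mathcal P_2L_+^{-1}\tilde Y)^TL_+(\mathcal P_2L_+^{-1}Y)=O(1),
$$

$$
\tilde Y^T\mathcal P_1L_+^{-1}Y=\frac{|m|^2\sigma}{\xi^2}+O(1/\xi).
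$$

In Eq. (18) the first of these is multiplied by a bounded factor. The second is multiplied by

$$
\frac{1}{(\nu_1+\tau)(\nu_1+\tau^*)}=\nu_1^{-2}-2\tau_1\nu_1^{-3}+O(\xi^2).
$$

The $1/\xi$ terms again cancel. For $\beta=0$ this leaves

$$
R=\frac{|1+\tau|^2|m|^2}{\xi\nu_1}+O(1),\qquad I=\frac{|1+\tau|^2|m|^2}{|\sigma\xi|^{1/2}}+O(1)\quad(\sigma\xi<0). \tag{28}
$$

For $\beta\ne0$, one has $W=O(|\xi|^{-1/2})$ and $\Sigma_{\phi\phi}=a_\phi^2/(\xi\nu_1)+O(1)$. The last term of Eq. (18) is a small correction to Eq. (28) while $|\beta\Sigma_{\phi\phi}|\ll1$. It is only $O(|\xi|^{-1/2})$ as $\xi\to0$, so it contributes no pole at $\omega_0$.

## VI. CONCLUSIONS

The Raman response of a semi-infinite superconducting superlattice has been reduced to the response of one unit cell and a single square root. With more than one layer per cell, the surface need not cancel the Van Hove singularities below $2\Delta$. Band edges that carry no flux between cells survive, apart from a rounding set by the dielectric boundary.

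The out-of-phase mode of a bilayer is such an edge. It appears as a line of bulk strength only at small $q_\parallel$. At the larger values proposed in Ref. [1] for isolating it, the line becomes a weak, asymmetric threshold on a continuum, with weight proportional to $1/q_\parallel$. Within the isotropic model, a search for the mode should therefore use the smallest practical in-plane momentum transfer.

The line-shape formulas assume an undamped cell near $\omega_0$. Quasiparticle damping, $d$-wave pairing and anisotropic vertices can be inserted directly into Eqs. (13) and (18). Retardation and changes of the order parameter near the surface have not been treated.
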